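\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corA}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
\newtheorem{nrem}[thm]{}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\T}{\mathscr{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sp}{\mathtt{Sp}}
\newcommand{\Fin}{\mathtt{Fin}}
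\newcommand{\Catp}{\mathtt{Cat}^{\mathrm{perf}}}
\newcommand{\Cats}{\mathtt{Cat}^{\ot}_{\mathrm{st}}}
\newcommand{\fd}{{\mathrm{fd}}}
\newcommand{\scal}{\mathrm{sc}}
\newcommand{\add}{{\mathrm{add}}}
\newcommand{\ring}{{\mathrm{ring}}}
\newcommand{\Free}{\operatorname{Free}_{E_\infty}}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{The space of additive traces in stable symmetric monoidal infinity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

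\begin{document}
\maketitle

\begin{abstract}
Steinebrunner classified the tracelike transformations, which are the natural maps from endomorphisms of dualisable objects to scalars. In stable $\infty$-categories the trace is also additive and multiplicative. We extend the classification to include this structure, integrally and for diagrams of any shape.

Steinebrunner's moduli space is the free $E_\infty$-space on a certain space $X$. We show that the moduli space of additive transformations is $\Omega^\infty(\IS[X]\oplus\Sigma^{-1}\IS[X]^\wedge)$, where the second summand comes from the Segal conjecture. In particular the trace can be made additive in uncountably many inequivalent ways.

The transformations that are both additive and multiplicative form the space $(BS^1\times B\widehat{\IZ})\amalg\coprod_{k\ge1}(\IZ/k\times B\IZ/k)$, in which the component of the trace is contractible. As an application, the space of natural $E_\infty$-ring maps from $\THH$ of the dualisable objects to the scalars is contractible.
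\end{abstract}

\section{Introduction}

The Lefschetz number of a cellular map can be computed one skeleton at a time, and the Lefschetz number of a product is the product of the Lefschetz numbers. These facts reflect two features of the trace in any stable symmetric monoidal $\infty$-category: it is additive in cofibre sequences \cite{May01,HSS17} and multiplicative under tensor products. For $\infty$-categories both features are extra structure. In this paper we determine which natural invariants of endomorphisms carry this structure, and in how many ways.

\subsection*{Tracelike transformations}
For a symmetric monoidal $\infty$-category $C$, let $C^\fd$ be the full subcategory of dualisable objects and $\Sc(C)=\Map_C(\one,\one)$ the space of scalars. Given a small $\infty$-category $I$, put
\[
 \E_I(C):=\Fun(I,C^\fd),
\]
and let $\T(I)$ be the space of natural transformations $\E_I^\simeq\Rightarrow\Sc$. For $I=B\IN$ and $I=B\IZ$ these are the tracelike and the restricted tracelike transformations of \cite{Ste18}. The main theorem of that paper is an equivalence $\T(I)\simeq\Free(X_I)$ in these two cases, where
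\[
 X_{B\IN}=BS^1\amalg\coprod_{k\ge1}B\IZ/k,
 \qquad
 X_{B\IZ}=(S^1\times BS^1)\amalg\coprod_{k\ne0}B\IZ/k.
\]
The $k$th component represents $f\mapsto\Tr(f^k)$. Since $B\IZ/1$ is a point, the trace is unique, which extends a theorem of To\"en and Vezzosi \cite{TV15}.

For $I=B\IN$ the proof in \cite{Ste18} assumed a cobordism hypothesis with singularities. That assumption has since been removed. Barkan and Steinebrunner, in work reported in \cite{Ram26a}, and Ramzi \cite{Ram26a} proved the formula for every $I$. Here $X_I=\HH(I)_{hS^1}$, where $\HH(I)$ is the realisation of the cyclic nerve. We take this result as our starting point.

\subsection*{Additive transformations}
Suppose now that $C$ is stable, with a tensor product that is exact in each variable. The scalars then form an $E_\infty$-ring $\scal(C)=\map_C(\one,\one)$. By the Yoneda lemma, the tracelike transformations defined on all such $C$ form the space $\Omega^\infty\IS[\T(I)]$. The universal additive invariant of objects of $\E_I(C)$ takes values in the connective $K$-theory $K_I(C):=K(\E_I(C))$, which is also an $E_\infty$-ring.

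\begin{defn}
An \emph{additive tracelike transformation} is a natural map of spectra $K_I\Rightarrow\scal$. We write $\T^\add(I)$ for the space of these, and $\T^\ring(I)$ for the space of natural maps of $E_\infty$-rings $K_I\Rightarrow\scal$.
\end{defn}

One might expect the additive transformations to be the linear combinations of the generators $X_I$. Our first theorem finds a second summand. We write $M^\wedge=\prod_pM^\wedge_p$.

\begin{theorem}[\ref{thm:A}]\label{thm:As}
For every small $\infty$-category $I$ there is an equivalence
\[
 \T^\add(I)\simeq\Omega^\infty\big(\IS[X_I]\oplus\Sigma^{-1}\IS[X_I]^\wedge\big).
\]
The forgetful map to $\Omega^\infty\IS[\Free(X_I)]$ is the inclusion of the generators on the first summand, and it is zero on $\pi_0$ of the second.
\end{theorem}

It follows that the uniqueness of the trace does not survive the addition of this structure.

\begin{corA}[\ref{cor:B}]\label{cor:Bs}
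There is an isomorphism
\[
 \pi_0\T^\add(B\IN)\cong\IZ[x]\oplus\Ext\Big(\IQ/\IZ,\ \bigoplus_{k\ge0}\IZ/2\oplus\bigoplus_{k\ge1}\IZ/k\Big).
\]
In particular, the trace has uncountably many inequivalent additive refinements.
\end{corA}

\subsection*{Additive and multiplicative transformations}
For a space $Y$, let $\G(Y)$ be the space of grouplike elements of $\IS[Y]$, that is, of maps of $E_\infty$-coalgebras $\IS\to\IS[Y]$.

\begin{theorem}[\ref{thm:C}]\label{thm:Cs}
For every small $\infty$-category $I$ we have $\T^\ring(I)\simeq\G(X_I)$. In particular
\begin{align*}
 \T^\ring(B\IN)&\simeq(BS^1\times B\widehat\IZ)\amalg\coprod_{k\ge1}(\IZ/k\times B\IZ/k),\\
 \T^\ring(B\IZ)&\simeq(S^1\times\widehat\IZ\times BS^1\times B\widehat\IZ)\amalg\coprod_{k\ne0}(\IZ/k\times B\IZ/k).
\end{align*}
The $k$th summand consists of the transformations that act as $f\mapsto\Tr(f^k)$ on homotopy categories.
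\end{theorem}

\begin{corA}[\ref{cor:D}]\label{cor:Ds}
The natural $E_\infty$-ring maps $K_{B\IN}\Rightarrow\scal$ that agree with the usual trace on complex vector spaces form a contractible space. For $k\ge1$, exactly $k$ equivalence classes of such ring maps refine $f\mapsto\Tr(f^k)$.
\end{corA}

If we replace $K$-theory by topological Hochschild homology, no normalisation is needed.

\begin{theorem}[\ref{thm:E}]\label{thm:Es}
The space of natural $E_\infty$-ring maps $\THH(C^\fd)\to\scal(C)$ is contractible. So is the space of $S^1$-invariant such maps.
\end{theorem}

Two questions are left open. We find the negative homotopy groups of the \emph{spectrum} of additive transformations only after localising the scalars at a prime (proposition \ref{prop:local}). We also do not classify the maps out of $\THH$ that are not multiplicative.

\subsection*{Earlier work}
The existence of an additive trace, and of the trace on $\THH$, goes back to Hoyois, Scherotzke and Sibilla \cite{HSS17}; see also \cite[\S1.3]{Ram26b}. The closest classification result in the stable setting is Ramzi's computation of the endomorphisms of $\THH$ \cite{Ram25}. Three of its themes recur here: coderivatives, extra integral operations related to the Frobenius, and the use of Mandell's theorem in the multiplicative case. For categories with a multiplication, his answer is complete only after rationalisation or $T(n)$-localisation.

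Glasman and Lawson \cite{GL20} studied the coderivatives of the symmetric powers and identified the one in weight $p$ with a Tate spectrum. The vanishing in weight $p^2$ that we prove below is in the spirit of \cite{AGM85}. The main difficulty in theorem \ref{thm:As} is that a limit has to be taken of the \emph{sum} over all weights and all primes. Our description of $\G(Y)$ is deduced from Mandell's theorem \cite{Man06} by a deformation argument of the kind used in \cite{Yua23,Rie23}.

\subsection*{Notation}
We write $\Map$ for mapping spaces, $\map$ for mapping spectra, and $\IS[Y]=\Sigma^\infty_+Y$. For a spectrum $W$ we put $\Sym^kW=(W^{\ot k})_{h\Sigma_k}$ and $\Sym W=\bigoplus_k\Sym^kW$, and $W/p^\infty$ is the cofibre of $W_{(p)}\to W_\IQ$. A spectrum is coconnective if it has no homotopy in positive degrees.

The $\infty$-category of small idempotent complete stable $\infty$-categories is $\Catp$. Its unit is the $\infty$-category $\Sp^\omega$ of finite spectra. The definitions above refer to functors on $\Cats:=\CAlg(\Catp)$, and we form functor categories in a larger universe.

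\subsection*{Structure of the paper}
Section 2 expresses the stable moduli spaces in terms of symmetric powers, and section 3 computes two of their coderivatives. Section 4 classifies the additive transformations and section 5 the multiplicative ones. The application to $\THH$ is in section 6. The last two sections do not depend on sections 3 and 4.

\section{Modelling traces in stable $\infty$-categories}

We fix $I$ and abbreviate $\T=\T(I)$ and $X=X_I$.

\subsection{Free categories and their scalars}

Let $\Fr(I)$ be the symmetric monoidal $\infty$-category that corepresents $\E_I^\simeq$. The Yoneda lemma gives $\T(I)\simeq\Sc(\Fr(I))$.

\begin{thm}[Barkan--Steinebrunner, Ramzi]\label{thm:input}
There is an equivalence of $E_\infty$-spaces $\Free(X_I)\simeq\Sc(\Fr(I))$, natural in $I$. It sends the component of an endomorphism $f$ in $I$ to the component of $\Tr(f)$.
\end{thm}
\begin{proof}[Proof by citation]
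The endomorphisms of the unit in a free rigid commutative algebra are computed in \cite{Ram26a}; see also \cite[\S1.3]{Ram26b}. Apply this to the presheaf category of $I$, whose dimension among presentable $\infty$-categories is $\HH(I)$.
\end{proof}

\begin{nrem}\label{nrem:cycles}
We regard $X$ as a union of components of $\T$, and we use two standard computations. First, $\HH$ preserves products and sends a poset $J$ to its set of objects. Hence the objects of $J$ induce an equivalence $\coprod_JX_I\simeq X_{I\times J}$. Second, let $Q$ be the free category on a quiver. Then $X_Q$ has a component $BS^1$ for each vertex, and a component $B\IZ/k$ for each nonempty cyclic word of composable edges whose rotational symmetry has order $k$.
\end{nrem}

\begin{nrem}
Let $\St(J)\in\Catp$ be the stable $\infty$-category freely generated by an $\infty$-category $J$. The functor $\St$ is symmetric monoidal and applies $\IS[-]$ to mapping spaces. The functor $\E_I\colon\Cats\to\Catp$ is accessible and preserves limits, so it has a left adjoint $L$. We set
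\[
 A:=L(\Sp^\omega),\qquad \Phi:=\scal\circ L.
\]
Comparing universal properties gives $L(\St J)\simeq\St\Fr(I\times J)$. For a finite poset $J$ we therefore have
\begin{equation}\label{eq:Phi}
 \Phi(\St J)\simeq\IS\big[\Free(\textstyle\coprod_JX)\big],\qquad\text{and in particular}\qquad \scal(A)\simeq\IS[\T].
\end{equation}
For any spectrum $V$ and any $G\colon\Catp\to\Sp$, the adjunction gives
\begin{equation}\label{eq:adj}
 \map(G\circ\E_I,V\ot\scal)\simeq\map(G,V\ot\Phi).
\end{equation}
\end{nrem}

\begin{nrem}
We give $\mathscr F:=\Fun(\Cats,\Sp)$ the pointwise tensor product. It agrees with Day convolution, because $\ot$ is the coproduct in $\Cats$. Write $h^D=\IS[\Map(D,-)]$, so that $h^D\ot h^{D'}\simeq h^{D\ot D'}$. Since $\scal(D\ot C)\simeq\scal(D)\ot\scal(C)$, we have for all $N\in\mathscr F$
\begin{equation}\label{eq:hom}
 \map(h^D\ot N,V\ot\scal)\simeq\map(N,\scal(D)\ot V\ot\scal).
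\end{equation}
The tensor product of diagrams makes $B:=h^A=\IS[\E_I^\simeq]$ a commutative algebra in $\mathscr F$. The canonical map $B\to K_I$ is a map of commutative algebras \cite{BGT14}.
\end{nrem}

\subsection{Maps out of $K$-theory}

\begin{defn}
A \emph{test category} is one of the form $\St(J)$, where $J$ is a finite and possibly empty poset. A functor $\Psi\colon\Catp\to\Sp$ is \emph{linear} if, for each such $J$, the objects of $J$ induce an equivalence $\bigoplus_J\Psi(\Sp^\omega)\to\Psi(\St J)$. We write
\[
 \partial\Psi:=\map(K,\Psi).
\]
A functor from a pointed $\infty$-category to spectra is \emph{reduced} if it preserves the zero object. It is \emph{decomposable} if it is a retract of $b\mapsto\Xi(b,b)$ for some $\Xi$ that is reduced in each variable.
\end{defn}

Sums and products of decomposable functors are decomposable, and $\partial$ preserves limits. Part (3) of the next lemma is a form of Pirashvili's vanishing lemma \cite{Pir88}.

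\begin{lem}\label{lem:K}
Let $\Psi\colon\Catp\to\Sp$ be a functor.
\begin{enumerate}
\item If $\Psi$ is zero on test categories, then $\partial\Psi=0$. If it is coconnective on test categories, then $\partial\Psi$ is coconnective.
\item If $\Psi$ is linear, then restriction along $\IS[(-)^\simeq]\to K$ is an equivalence $\partial\Psi\simeq\Psi(\Sp^\omega)$.
\item If $\Psi$ is constant or decomposable, then $\partial\Psi=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Waldhausen's $S_n$ is corepresented by the test category $\mathcal S^n=\St(\{1<\dots<n\})$, and $K$ is the colimit of the functors $\Sigma^{-m}\Sigma^\infty|(S^{(m)}_\bullet-)^\simeq|$. For reduced $\Psi$ this gives
\begin{equation}\label{eq:tower}
 \partial\Psi\simeq\lim_m\Sigma^m\Tot\Psi(\mathcal S^\bullet\ot\dots\ot\mathcal S^\bullet),
\end{equation}
with $m$ tensor factors. Test categories are closed under $\ot$, so the first claim of (1) follows. In the situation of the second claim we get $\partial\Psi\simeq\map(K,\tau_{\le0}\Psi)$. This is coconnective because $K$ is connective.

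For (2) we show that the tower in \eqref{eq:tower} is constant. It suffices to see that the map $\Sigma\Tot\Psi(\mathcal S^\bullet\ot\mathcal B)\to\Psi(\mathcal B)$ is an equivalence for each test category $\mathcal B$. Let $x_1\to\dots\to x_n$ be the universal filtered object in $\mathcal S^n$, and put $x_0=0$. By linearity the $x_i$ induce an equivalence $\Psi(\mathcal B)^{\oplus n}\simeq\Psi(\mathcal S^n\ot\mathcal B)$.

Let $r_j\colon\mathcal S^n\to\Sp^\omega$ classify the filtered object that is $0$ for $i<j$ and constantly $\IS$ for $i\ge j$. The matrix $(r_jx_i)$ is unitriangular, so the $r_j$ induce an equivalence in the opposite direction. The matrix $(r_j(x_i/x_{i-1}))$ is the identity, so the objects $x_i/x_{i-1}$ induce an equivalence as well. This is the dual Segal condition for the cosimplicial spectrum $\Psi(\mathcal S^\bullet\ot\mathcal B)$. Its normalisation is thus $\Psi(\mathcal B)$, concentrated in degree one, as required.

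The constant case of (3) holds because $0\in\Catp$ is terminal and $K(0)=0$. For the other case, note that the diagonal of $\Catp$ is left adjoint to the product, which $K$ preserves. Hence
\[
 \map(K,\Xi\circ\mathrm{diag})\simeq\map(K\circ\mathrm{pr}_1,\Xi)\oplus\map(K\circ\mathrm{pr}_2,\Xi).
\]
The left adjoint of $\mathrm{pr}_1$ is $\mathcal B\mapsto(\mathcal B,0)$, so the first summand is $\map(K,\Xi(-,0))=0$. The second vanishes by symmetry.
\end{proof}

\subsection{Projecting onto components}

Finite coproducts of symmetric monoidal $\infty$-categories are products. The tensor product of diagrams is therefore corepresented by the diagonal of $\Fr(I)$. Consequently the multiplication of $B$ induces the diagonal coalgebra structure $\Delta$ on $\scal(A)=\IS[\T]$.

\begin{construction}\label{cons:e}
For a union of components $Z\subset\T$, let $\chi_Z$ be the composite of the projection $\IS[\T]\to\IS[Z]$ and the map $\IS[Z]\to\IS$. It satisfies
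\begin{equation}\label{eq:chi}
 (\chi_Z\ot\id)\Delta\simeq(\id\ot\chi_Z)\Delta,\qquad(\chi_Z\ot\chi_Z)\Delta\simeq\chi_Z.
\end{equation}
Let $N$ be a $B$-module and $V$ a spectrum. Using the action and \eqref{eq:hom}, we define $e_Z$ as the composite
\[
 \map(N,V\ot\scal)\to\map(N,\IS[\T]\ot V\ot\scal)\xrightarrow{\ \chi_Z\ }\map(N,V\ot\scal).
\]
By \eqref{eq:chi} it is idempotent on homotopy groups. Let $\map(N,V\ot\scal)^Z$ be the inverse limit along $e_Z$. Its homotopy groups are the image of $e_Z$, and as a functor of $N$ it sends colimits to limits.
\end{construction}

\begin{lem}\label{lem:q}
Let $q\colon Q\to I$ be a functor, and let $B$ act on $N=\IS[\E_Q^\simeq]$ by $(x,y)\mapsto x\ot q^*y$. Then $e_Z$ is the projection of $\map(N,V\ot\scal)=V\ot\IS[\T(Q)]$ onto the components of $\T(Q)$ that lie over $Z$.
\end{lem}
\begin{proof}
The action is corepresented by $(\id,\Fr(q))\colon\Fr(Q)\to\Fr(Q)\times\Fr(I)$. On scalars this is the graph of $\T(Q)\to\T(I)$.
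\end{proof}

\begin{proposition}\label{prop:E}
\begin{enumerate}
\item There is a linear functor $E\colon\Catp\to\Sp$ with connective values and $E(\Sp^\omega)=\IS[X]$, and a map $\Sym E\to\Phi$ that is an equivalence on test categories.
\item The map $\map(K_I,V\ot\scal)^X\to\map(B,V\ot\scal)^X$ is an equivalence for all $V$.
\end{enumerate}
\end{proposition}
\begin{proof}
The objects of $\E_I(C)$ act on it by exact functors. So $G\circ\E_I$ is a $B$-module, naturally in $G\colon\Catp\to\Sp$. For $G=K$ this is the module structure induced by $B\to K_I$, since $\IS[(-)^\simeq]$ is the unit for Day convolution.

By \eqref{eq:adj} and the Yoneda lemma, $e_X$ is given on these modules by postcomposition with a natural endomorphism of $V\ot\Phi$. Let $\Phi_V$ be the inverse limit along this endomorphism. Then
\[
 \map(G\circ\E_I,V\ot\scal)^X\simeq\map(G,\Phi_V).
\]
Apply lemma \ref{lem:q} to the projection $I\times J\to I$. Under \eqref{eq:Phi} it identifies $\Phi_V(\St J)$ with the summand $V\ot\IS[\coprod_JX]$. Thus $\Phi_V$ is linear, and (2) follows from lemma \ref{lem:K}(2).

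For (1) take $E=\tau_{\ge0}\Phi_\IS$. As $\Phi$ takes values in $E_\infty$-rings, the map $E\to\Phi$ extends to $\Sym E$. On a test category this extension is the equivalence $\Sym\IS[Y]\simeq\IS[\Free(Y)]$ for $Y=\coprod_JX$.
\end{proof}

\section{The coderivatives of the symmetric powers}

\subsection{A chain rule}

\begin{nrem}
The \emph{coderivative} of a reduced functor $G\colon\Sp\to\Sp$ is
\[
 \ID G(W):=\lim_m\Sigma^mG(\Sigma^{-m}W).
\]
The operator $\ID$ preserves limits and fixes exact functors. In particular, any map from an exact functor to $G$ factors through $\ID G\to G$. It also kills decomposable functors. Indeed, for $G(W)=\Xi(W,W)$ the map $\Sigma G(\Sigma^{-1}W)\to G(W)$ factors through the diagonal $S^1\to S^1\wedge S^1$, which is null.

Let $\bar\rho$ be the reduced permutation representation of $\Sigma_k$. Then
\[
 \ID\Sym^k(W)\simeq\lim_m\,(S^{-m\bar\rho}\ot W^{\ot k})_{h\Sigma_k},
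\]
where the transition maps are dual to the inclusions $S^{m\bar\rho}\subset S^{(m+1)\bar\rho}$.
\end{nrem}

\begin{lem}\label{lem:chain}
Let $k\ge1$. For reduced functors $\Psi\colon\Catp\to\Sp$ and $G\colon\Sp\to\Sp$ we have
\[
 \partial\big((\ID\Sym^k)\circ\Psi\big)\simeq\partial(\Sym^k\circ\Psi),
 \qquad
 \ID\big((\ID\Sym^k)\circ G\big)\simeq\ID(\Sym^k\circ G).
\]
\end{lem}
\begin{proof}
The cofibre of $S^{-m\bar\rho}\to S^0$ is the dual of $S(m\bar\rho)_+$. The unit sphere $S(m\bar\rho)$ is a finite $\Sigma_k$-complex with intransitive isotropy groups. So the cofibre of
\[
 (S^{-m\bar\rho}\ot\Psi^{\ot k})_{h\Sigma_k}\to\Sym^k\Psi
\]
is a finite extension of shifts of functors $(\Psi^{\ot k})_{hH}$, with $H\subset\Sigma_a\times\Sigma_{k-a}$ and $0<a<k$. Such a functor is the diagonal of $(b,b')\mapsto(\Psi(b)^{\ot a}\ot\Psi(b')^{\ot k-a})_{hH}$, so it is decomposable and $\partial$ kills it. Taking the limit over $m$ proves the first claim. The second has the same proof.
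\end{proof}

\subsection{The weights $p$ and $p^2$}

Fix a prime $p$, and let $\Sp^+_{(p)}$ be the $\infty$-category of bounded below $p$-local spectra. We use two facts about retracts.

\begin{nrem}\label{nrem:transfer}
Let $H$ be a subgroup of index prime to $p$ in a finite group $\Gamma$. The composite $\IS_{(p)}\to\IS_{(p)}[\Gamma/H]\to\IS_{(p)}$ of the transfer and the projection is an equivalence of spectra with $\Gamma$-action. So for $p$-local $W$ with $\Gamma$-action, $W_{h\Gamma}$ is a natural retract of $W_{hH}$, and $W^{t\Gamma}$ is a natural retract of $W^{tH}$.
\end{nrem}

\begin{nrem}\label{nrem:idempotent}
The natural endomorphisms of $W\mapsto W^\wedge_p$ on $\Sp^+_{(p)}$ are the same as the maps into it from the identity functor. By the stable Yoneda lemma their homotopy classes form the ring $\pi_0\IS^\wedge_p=\IZ_p$. Hence the only idempotents of this functor are $0$ and $1$.
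\end{nrem}

\begin{proposition}\label{prop:p}
On $\Sp^+_{(p)}$ there is a natural equivalence $\ID\Sym^p(W)\simeq\Sigma^{-1}W^\wedge_p$.
\end{proposition}
\begin{proof}
Consider the norm sequences of the tower $W_m=S^{-m\bar\rho}\ot W^{\ot p}$. Its transition maps are null on underlying spectra, so $\lim_mW_m^{h\Sigma_p}=0$. The tower $W_m^{t\Sigma_p}$ is constant, because $W$ is $p$-local and intransitive subgroups of $\Sigma_p$ have order prime to $p$. Therefore, as in \cite{GL20},
\[
 \ID\Sym^p(W)\simeq\Sigma^{-1}(W^{\ot p})^{t\Sigma_p}.
\]
By \ref{nrem:transfer}, $(W^{\ot p})^{t\Sigma_p}$ is a natural retract of $(W^{\ot p})^{tC_p}$. The Segal conjecture in the form of \cite[Theorem III.1.7]{NS18} identifies the latter with $W^\wedge_p$ for all bounded below $W$. The retract is nonzero, as there is a ring map $\IS_{(p)}^{t\Sigma_p}\to\IF_p^{t\Sigma_p}\ne0$. Now apply \ref{nrem:idempotent}.
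\end{proof}

\begin{nrem}\label{nrem:DL}
Write $H_*$ for mod $p$ homology. Let $\mathsf Q$ be the Dyer--Lashof operation of degree $-1$, which is $\beta Q^0$ for odd $p$ and $Q^{-1}$ for $p=2$. We recall three facts from \cite[III.1.1 and IX.2.1]{BMMS86}.

For $n<0$ the group $H_{n-1}(\Sym^pS^n)$ is spanned by $\mathsf Q\iota_n$, where $\iota_n$ is the fundamental class. For $n<0$ and $0\ne x\in H_n(W)$, the class $\mathsf Qx\in H_{n-1}(\Sym^pW)$ is nonzero. Finally, $\mathsf Q\mathsf Q=0$ on the homology of any $E_\infty$-ring. For $p=2$ this is an Adem relation, and for odd $p$ it follows by applying $\beta$ to the Adem relation $Q^0\beta Q^0=\beta Q^0Q^0$.
\end{nrem}

\begin{proposition}\label{prop:p2}
The functor $\ID\Sym^{p^2}$ vanishes on $\Sp^+_{(p)}$.
\end{proposition}
\begin{proof}
The subgroup $\Sigma_p\wr\Sigma_p\subset\Sigma_{p^2}$ has index prime to $p$. So the multiplication $\mu\colon\Sym^p\Sym^p\to\Sym^{p^2}$ has a natural section $s$ on $\Sp^+_{(p)}$. Lemma \ref{lem:chain} and proposition \ref{prop:p} give
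\[
 \ID(\Sym^p\Sym^p)(W)\simeq\Sigma^{-2}W^\wedge_p.
\]
By \ref{nrem:idempotent} the idempotent $\ID(s\mu)$ is $0$ or $1$, and we have to exclude the second case.

Proposition \ref{prop:p} provides a natural map $\theta_W\colon\Sigma^{-1}W\to\Sym^pW$. We first compute it in homology, with all spheres $p$-local. The norm argument above identifies the map
\[
 \pi_{-1}\lim_m\Sigma^m\Sym^pS^{-m}\longrightarrow\lim_mH_{-1}(\Sigma^m\Sym^pS^{-m})
\]
with the unital map $\IZ_p=\pi_0\IS_{(p)}^{t\Sigma_p}\to\pi_0\IF_p^{t\Sigma_p}=\IF_p$. There is no $\lim^1$ term in homology, since the groups are finite. Hence for all $n\ll0$ the map $\theta_{S^n}$ is nonzero in homology, and its Hurewicz image is a unit multiple of $\mathsf Q\iota_n$.

Now consider the natural map
\[
 \theta^2_W:=\Sym^p(\theta_W)\circ\theta_{\Sigma^{-1}W}\colon\ \Sigma^{-2}W\to\Sym^p\Sym^pW.
\]
For $W=S^n$ with $n\ll0$, its Hurewicz image is a unit multiple of $\mathsf Q(\mathsf Q\iota_n)$. By \ref{nrem:DL} this class is nonzero, and it is killed by $\mu$. So $s\mu\theta^2\not\simeq\theta^2$. But $\theta^2$ factors through $\ID(\Sym^p\Sym^p)$, because its source is exact. Thus $\ID(s\mu)\ne1$.
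\end{proof}

\section{Classification of additive transformations}

Let $E$ be as in proposition \ref{prop:E}, and put
\[
 M:=\IS[X],\qquad\Psi:=\bigoplus_{k\ge2}\Sym^kE.
\]
Then $\Sym E=\IS\oplus E\oplus\Psi$. So \eqref{eq:adj} and lemma \ref{lem:K} give
\begin{equation}\label{eq:split}
 \map(K_I,\scal)\simeq\partial\Phi\simeq M\oplus\partial\Psi.
\end{equation}
We cannot compute $\partial\Psi$ term by term, since $\partial$ need not commute with infinite sums.

\subsection{One prime at a time}

\begin{proposition}\label{prop:local}
We have $\partial(\Psi_\IQ)=0$ and $\partial(\Psi_{(p)})\simeq\Sigma^{-1}M^\wedge_p$. Consequently
\[
 \map(K_I,\scal_{(p)})\simeq M_{(p)}\oplus\Sigma^{-1}M^\wedge_p.
\]
\end{proposition}
\begin{proof}
Rationally $\Sym^kE$ is a retract of $E\ot\Sym^{k-1}E$, so $\Psi_\IQ$ is decomposable. We split $\Psi_{(p)}$ into three summands.

If $k$ is not a power of $p$, then $\binom ka$ is prime to $p$ for some $0<a<k$. By \ref{nrem:transfer}, $\Sym^kE_{(p)}$ is then a retract of $\Sym^aE_{(p)}\ot\Sym^{k-a}E_{(p)}$. The sum over all these $k$ is therefore decomposable.

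For $k=p$, lemma \ref{lem:chain} and proposition \ref{prop:p} give
\[
 \partial(\Sym^pE_{(p)})\simeq\partial(\Sigma^{-1}E^\wedge_p)\simeq\Sigma^{-1}(\partial E)^\wedge_p\simeq\Sigma^{-1}M^\wedge_p.
\]

The remaining weights are $k=p^r$ with $r\ge2$. The index of $\Sigma_{p^{r-2}}\wr\Sigma_{p^2}$ in $\Sigma_{p^r}$ is prime to $p$. So $\Sym^{p^r}E_{(p)}$ is a retract of $\Sym^{p^2}(\Psi_r)$, where $\Psi_r=\Sym^{p^{r-2}}E_{(p)}$. By the multinomial formula, $\bigoplus_r\Sym^{p^2}(\Psi_r)$ is in turn a retract of
\[
 \Sym^{p^2}\Big(\bigoplus_{r\ge2}\Psi_r\Big).
\]
The functor $\bigoplus_r\Psi_r$ is reduced and has connective $p$-local values. Lemma \ref{lem:chain} and proposition \ref{prop:p2} therefore show that $\partial$ kills the displayed functor. This deals with all $r\ge2$ at once.

The last claim follows in the same way as \eqref{eq:split}, since $E_{(p)}$ is linear.
\end{proof}

\subsection{Large primes}

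For a spectrum $W$, let $\Gamma W$ be the cofibre of $\bigoplus_pW/p^\infty\to\prod_pW/p^\infty$. The functor $\Gamma$ is exact and preserves connectivity, and omitting finitely many primes does not change it.

\begin{lem}\label{lem:large}
The spectrum $\partial(\Gamma\Psi)$ is coconnective.
\end{lem}
\begin{proof}
The cofibre sequence $\tau_{\ge1}E\to E\to\tau_{\le0}E$ induces a filtration $\Psi=F^0\leftarrow F^1\leftarrow\cdots$ with graded pieces
\[
 \mathrm{gr}^a=\Sym^a(\tau_{\ge1}E)\ot\bigoplus_{k\ge\max(a,2)}\Sym^{k-a}(\tau_{\le0}E).
\]
Each $F^a$ is $a$-connective, so $\lim_a\Gamma F^a=0$.

Let $a\ge1$. The summands of $\mathrm{gr}^a$ with $k>a$ are decomposable. The summand with $k=a$ occurs only for $a\ge2$, and it is $p$-locally decomposable for all $p>a$. Hence $\partial(\Gamma\mathrm{gr}^a)=0$. The tower $\partial(\Gamma F^a)$ is thus constant for $a\ge1$ and has limit zero. It follows that $\partial(\Gamma\Psi)\simeq\partial(\Gamma\mathrm{gr}^0)$.

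On a test category, $\tau_{\le0}E$ is a free abelian group $\IZ[S]$. Localised at $p$, the map $\IS[S]\to\IZ[S]$ has $(2p-3)$-connective fibre, and so does its image under each $\Sym^k$. The reduced $p$-local homology of a product of symmetric groups vanishes below degree $2p-3$ \cite[IX.2.1]{BMMS86}. Hence $\Sym^k(\IZ[S])_{(p)}$ has torsion-free $\pi_0$ and no homotopy in degrees $0<j<2p-3$, for every $k$.

We conclude that $\pi_j(\mathrm{gr}^0/p^\infty)=0$ on test categories for $0<j<2p-3$. For fixed $j>0$ this applies to almost all $p$. So $\Gamma\mathrm{gr}^0$ is coconnective on test categories, and lemma \ref{lem:K}(1) finishes the proof.
\end{proof}

\subsection{Proof of theorem \ref{thm:As}}

\begin{thm}[Theorem \ref{thm:As}]\label{thm:A}
There is an equivalence $\T^\add(I)\simeq\Omega^\infty(M\oplus\Sigma^{-1}M^\wedge)$. The forgetful map to $\Omega^\infty\IS[\T]$ is induced by $X\subset\T$ on the first summand, and it is zero on $\pi_0$ of the second.
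\end{thm}
\begin{proof}
Since $\partial(\Psi_\IQ)=0$, proposition \ref{prop:local} gives
\[
 \partial\big(\textstyle\bigoplus_p\Psi/p^\infty\big)\simeq\Sigma\partial\Psi,\qquad\partial(\Psi/p^\infty)\simeq\Sigma\partial(\Psi_{(p)})\simeq M^\wedge_p.
\]
The definition of $\Gamma$ now yields a fibre sequence $\Sigma\partial\Psi\to M^\wedge\to\partial(\Gamma\Psi)$. By lemma \ref{lem:large}, the map $\partial\Psi\to\Sigma^{-1}M^\wedge$ is an isomorphism on $\pi_i$ for $i\ge0$. Together with \eqref{eq:split} this is the desired equivalence.

The description of the forgetful map on $M$ holds by the construction of $E$. The composite $\partial\Psi\to\Psi(\Sp^\omega)\to\Psi_\IQ(\Sp^\omega)$ factors through $\partial(\Psi_\IQ)=0$. As $\pi_0\Psi(\Sp^\omega)$ is torsion-free, its first map is zero on $\pi_0$.
\end{proof}

\begin{cor}[Corollary \ref{cor:Bs}]\label{cor:B}
For $I=B\IN$ we have $\pi_0\T^\add(I)\cong\IZ[x]\oplus\Ext(\IQ/\IZ,\pi_1M)$, where $\pi_1M=\bigoplus_{k\ge0}\IZ/2\oplus\bigoplus_{k\ge1}\IZ/k$. The classes that refine $\Tr$ form a coset of the second summand, which is uncountable.
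\end{cor}
\begin{proof}
The group $\pi_0M=\IZ[x]$ is torsion-free, so $\pi_1M^\wedge=\Ext(\IQ/\IZ,\pi_1M)$. Moreover $\pi_1M=H_0(X;\IZ/2)\oplus H_1(X;\IZ)$. The group $\pi_1M^\wedge$ is a product over all primes whose $p$th factor has $\IZ/p$ as a summand, so it is uncountable.
\end{proof}

\section{Classification of multiplicative transformations}

\subsection{Grouplike elements}

An $E_\infty$-coalgebra is a symmetric monoidal functor on $\Fin^{op}$, where $\Fin$ is the category of finite sets under disjoint union. For an $E_\infty$-ring $R$, let $\G_R(Y)$ be the space of $R$-coalgebra maps $R\to R[Y]$, so that $\G=\G_\IS$. Equivalently, $\G_R(Y)$ is the space of maps of lax symmetric monoidal functors $\Fin^{op}\to\Sp$ from the constant functor $\IS$ to $S\mapsto R[Y^S]$.

\begin{lem}\label{lem:mult}
There is an equivalence $\Map_{\CAlg(\mathscr F)}(B,\scal)\simeq\G(\T)$.
\end{lem}
\begin{proof}
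The coalgebra $A$ is a symmetric monoidal functor $a\colon\Fin^{op}\to\Cats$. Left Kan extension $a_!$ is symmetric monoidal for Day convolution. The constant functor $\IS$ is corepresented by the one-point set, so $a_!\IS\simeq B$ as commutative algebras. The right adjoint $a^*$ sends $\scal$ to the coalgebra $S\mapsto\IS[\T^S]$. The claim follows by adjunction.
\end{proof}

\begin{remark}
The same proof works with spaces in place of spectra, where the grouplike elements of $\T$ are just its points. So each tracelike transformation in the sense of \cite{Ste18} is multiplicative in a contractible space of ways.
\end{remark}

We will use the following form of Mandell's theorem \cite[Theorem B]{Man06}. Let $Y$ be a nilpotent space of finite type with profinite completion $Y^\wedge$, and let $\Lambda$ denote the free loop space. Then the space of $E_\infty$-$\IZ$-algebra maps $\IZ^Y\to\IZ$ is $Y\times_{Y^\wedge}\Lambda Y^\wedge$.

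\begin{lem}\label{lem:G}
\begin{enumerate}
\item If $Y$ has components $Y_\alpha$, then $\G(Y)\simeq\coprod_\alpha\G(Y_\alpha)$.
\item If $Y$ is connected, nilpotent and of finite type, then $\G(Y)\simeq Y\times_{Y^\wedge}\Lambda Y^\wedge$.
\end{enumerate}
\end{lem}
\begin{proof}
A point of $\G(Y)$ defines a grouplike element of $\IZ[\pi_0Y]$, and hence a component $Y_\alpha$. Regard coalgebras as commutative algebras in $\mathrm{Ind}(\Sp^{op})$. Then $\IS[Y]$ is the product of $\IS[Y_\alpha]$ and $\IS[Y\setminus Y_\alpha]$, so the first factor is the localisation at an idempotent. Algebra maps out of this factor are therefore the maps out of $\IS[Y]$ that send the idempotent to $1$. This proves (1).

For (2), suppose first that $R$ is an $E_\infty$-$\IZ$-algebra with finitely many nonzero homotopy groups. As $Y$ has finite type, $R[Y^S]\simeq\map_\IZ((\IZ^Y)^{\ot S},R)$. Hence $\G_R(Y)$ is the space of $E_\infty$-$\IZ$-algebra maps $\IZ^Y\to R$. By Mandell's theorem it remains to show that $\G_\IS(Y)\to\G_\IZ(Y)$ is an equivalence.

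Limits of lax symmetric monoidal functors are formed pointwise. So $R\mapsto\G_R(Y)$ preserves pullbacks and the limit of the Postnikov tower of $\IS$. For $n\ge1$ the map $\tau_{\le n}\IS\to\tau_{\le n-1}\IS$ is a base change of
\[
 \IZ\to\IZ\oplus\Sigma^{n+1}\pi_n\IS,
\]
whose target is a trivial square-zero extension \cite[\S7.4.1]{HA}. It thus suffices to see that every derivation space of $\IZ^Y$ with values in a shift of the finite group $\pi_n\IS$ is contractible.

This holds because the cotangent complex of $\IF_p^Y$ over $\IF_p$ vanishes for all $p$. That vanishing is known for $p$-finite spaces \cite[\S2.4]{DAG13}, and $\IF_p^Y$ is a filtered colimit of cochain algebras of $p$-finite spaces; compare also \cite[\S3]{Man06}.
\end{proof}

\subsection{Extending multiplicative transformations}

\begin{proposition}\label{prop:extend}
Let $B\to B'$ be a map of commutative algebras in $\mathscr F$, and let $Z\subset\T$ be a union of components. Suppose that
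\[
 \map(B',V\ot\scal)^Z\to\map(B,V\ot\scal)^Z
\]
is an equivalence for every spectrum $V$. Then for each algebra map $\tau\colon B\to\scal$ that lies in $\G(Z)$, the space of its extensions to an algebra map $B'\to\scal$ is contractible.
\end{proposition}
\begin{proof}
Let $N$ be the cofibre of $B\to B'$, and make $\scal$ a $B$-algebra through $\tau$. By assumption $e_Z$ is zero on $\pi_*\map(N,V\ot\scal)$ for every $V$. We first show that the spectrum of $B$-module maps $\map_B(N,V\ot\scal)$ vanishes.

By the bar resolution and \eqref{eq:hom}, it is the totalisation of
\[
 C^n=\map(B^{\ot n}\ot N,V\ot\scal)\simeq\map(N,\IS[\T]^{\ot n}\ot V\ot\scal).
\]
The coface $d^0\colon C^n\to C^{n+1}$ inserts $\tau\in\pi_0\IS[\T]$ as the first tensor factor. For $1\le i\le n$, the coface $d^i$ applies $\Delta$ to the $i$th factor. The coface $d^{n+1}$ creates a last factor from the action on $N$.

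For $1\le j\le n+1$ let $h^j\colon C^{n+1}\to C^n$ apply $\chi_Z$ to the $j$th factor. On homotopy groups we have:
\begin{gather*}
 h^jd^i=d^{i-1}h^j\quad(j<i),\qquad h^jd^i=d^ih^{j-1}\quad(j>i+1),\\
 h^id^i=h^{i+1}d^i\quad(1\le i\le n),\qquad h^1d^0=\id,\qquad h^{n+1}d^{n+1}=e_Z=0.
\end{gather*}
The first two relations are naturality, and the third is \eqref{eq:chi}. The fourth holds because $\chi_Z(\tau)=1$. The last is our assumption, applied to $\IS[\T]^{\ot n}\ot V$.

With $d=\sum(-1)^id^i$ and $h=\sum(-1)^jh^j$, these relations give $dh+hd=-\id$. So each cochain complex $\pi_mC^\bullet$ is acyclic. The spectrum $\Tot\tau_{\le m}C^\bullet$ is then independent of $m\in\IZ$ and $m$-truncated, hence zero. Passing to the limit gives $\Tot C^\bullet=0$.

Taking $V=\scal(D)$, we obtain $\map_B(h^D\ot N,\scal)=0$ for all $D\in\Cats$. The objects $h^D\ot N$ generate a localising tensor ideal of $B$-modules. Let $\ell$ be the symmetric monoidal localisation that kills this ideal. We have just seen that $\scal$ is $\ell$-local, and $\ell B\to\ell B'$ is an equivalence by construction. The space of $B$-algebra maps $B'\to\scal$ is therefore equivalent to the space of $B$-algebra maps $B\to\scal$, which is contractible.
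\end{proof}

\subsection{Proof of theorem \ref{thm:Cs}}

\begin{thm}[Theorem \ref{thm:Cs}]\label{thm:C}
Restriction along $B\to K_I$ identifies $\T^\ring(I)$ with the union of components $\G(X)\subset\G(\T)$. For $I=B\IN$ and $I=B\IZ$ this is the space displayed in theorem \ref{thm:Cs}.
\end{thm}
\begin{proof}
By propositions \ref{prop:E}(2) and \ref{prop:extend}, the restriction map $\T^\ring(I)\to\G(\T)$ has contractible fibres over $\G(X)$. Conversely, let $\tau$ be a point of its image. By lemma \ref{lem:G}(1) it lies over a single component of $\T=\Free(X)$. So it acts on homotopy categories as a product of $n$ traces, for some $n\ge0$.

Evaluate $\tau$ on the constant diagram $\IS\oplus\IS$ in $\Sp^\omega$. The product of traces is $2^n$, while additivity gives the value $2$. Hence $n=1$ and $\tau\in\G(X)$.

For $I=B\IN$ and $I=B\IZ$, each component $Y$ of $X$ is an infinite loop space of finite type. Lemma \ref{lem:G}(2) then gives $\G(Y)\simeq Y\times\Omega Y^\wedge$. For $Y=B\IZ/k$, $S^1$ and $BS^1$, the space $\Omega Y^\wedge$ is $\IZ/k$, $\widehat\IZ$ and $B\widehat\IZ$ respectively.
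\end{proof}

\begin{cor}[Corollary \ref{cor:Ds}]\label{cor:D}
The points of $\T^\ring(B\IN)$ that give the usual trace on complex vector spaces form a contractible space. For $k\ge1$, the points that refine $\Tr(f^k)$ form $k$ components.
\end{cor}
\begin{proof}
A point of the $k$th summand sends the endomorphism $2$ of $\mathbb C$, viewed as a perfect complex, to $2^k$. So only the summand $k=1$ gives the usual trace, and that summand is a point. For $k\ge1$ the $k$th summand has $k$ components.
\end{proof}

\section{Application: the trace on $\THH$}

In this section $I=B\IN$, and $Z\subset\T$ is the contractible component of $\Tr$.

\begin{nrem}
The commutative algebra $\THH\in\mathscr F$, given by $C\mapsto\THH(C^\fd)$, is the realisation of the simplicial commutative algebra
\[
 \THH_n(C)=\colim_{x_0,\dots,x_n\in(C^\fd)^\simeq}\ \bigotimes_{i=0}^n\map_C(x_i,x_{i+1}).
\]
Here indices are taken modulo $n+1$. There are algebra maps $B\to\THH_0\to\THH_n$, which send an endomorphism $g$ of $y$ to $\id_y\ot\dots\ot\id_y\ot g$.
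\end{nrem}

\begin{construction}
Let $D_0\in\Cats$ be free on dualisable objects $x_0,\dots,x_n$, and put $z_i=x_i\ot x_{i+1}^\vee$. For a tuple $W=(W_0,\dots,W_n)$ of finite spectra, let $D(W)$ be the $\infty$-category of compact modules over $\Sym(\bigoplus_iW_i\ot z_i)$ in $\mathrm{Ind}(D_0)$. By \cite[\S4.8.5]{HA}, it corepresents tuples of dualisable objects $x_i$ together with maps $f_i\colon W_i\to\map(x_i,x_{i+1})$.

We let $B$ act on $h^{D(W)}$. An endomorphism $g$ of $y$ replaces $x_i$ by $x_i\ot y$, the map $f_n$ by $f_n\ot g$, and every other $f_i$ by $f_i\ot\id_y$. For a fixed spectrum $V$ we put
\[
 G(W):=\map(h^{D(W)},V\ot\scal)^Z.
\]
Setting $x_i=y$ and $(f_0,\dots,f_n)=(\id,\dots,\id,g)$ defines a map of $B$-modules $B\to h^{D(\IS,\dots,\IS)}$.
\end{construction}

\begin{lem}\label{lem:multilinear}
The functor $G$ is exact in each variable, and the map $G(\IS,\dots,\IS)\to\map(B,V\ot\scal)^Z$ is an equivalence.
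\end{lem}
\begin{proof}
By the Yoneda lemma,
\[
 \map(h^{D(W)},V\ot\scal)\simeq\bigoplus_{d\in\IN^{n+1}}V\ot\map\Big(\one,\bigotimes_i\Sym^{d_i}(W_i\ot z_i)\Big).
\]
The summand of multidegree $d$ is $d_i$-excisive in $W_i$.

The action of $B$ is corepresented by a functor $D(W)\to D(W)\ot A$. It is the base change along $x_i\mapsto x_i\ot y$, followed by a map of free algebras. The latter is induced by the maps of generators
\[
 W_i\ot z_i\ot y\ot y^\vee\to W_i\ot z_i
\]
given by evaluation, twisted by $g$ if $i=n$. So $e_Z$ preserves the multidegree. Hence $G=\bigoplus_dG_d$, where $G_d$ is again $d_i$-excisive in $W_i$.

Suppose that $W_i=\IS[S_i]$ for finite sets $S_i$. Then $D(W)=\St\Fr(Q)$, where $Q$ is free on the quiver whose edges from $i$ to $i+1$ are the elements of $S_i$. The action is the one in lemma \ref{lem:q}, for the functor $q\colon Q\to B\IN$ that sends the edges in $S_n$ to the generator and all others to the identity.

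The components of $\T(Q)$ over $Z$ are the traces of the words that go around the quiver exactly once. They are contractible by \ref{nrem:cycles}. Thus
\[
 G(W)\simeq V\ot\IS[S_0\times\dots\times S_n],
\]
and this lies in multidegree $(1,\dots,1)$. Taking each $S_i$ to be a point proves the second claim.

An $m$-excisive functor $\Sp^\omega\to\Sp$ that vanishes on all finite sums of copies of $\IS$ is zero. This is clear for $m=0$. For $m\ge1$ its $m$th cross effect is exact in each variable and vanishes at $(\IS,\dots,\IS)$, so the functor is $(m-1)$-excisive \cite{Goo03} and we can use induction. Applying this in one variable at a time gives $G_d=0$ for $d\ne(1,\dots,1)$. The remaining summand is exact in each variable.
\end{proof}

\begin{thm}[Theorem \ref{thm:Es}]\label{thm:E}
The space $\Map_{\CAlg(\mathscr F)}(\THH,\scal)$ is contractible, and so is its space of homotopy fixed points for the circle action.
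\end{thm}
\begin{proof}
Let $\bar h(W)$ be the total cofibre of the cube of $B$-modules obtained from $h^{D(W)}$ by replacing subsets of the $W_i$ by $0$. Explicitly,
\[
 \bar h(W)(C)\simeq\colim_{x_0,\dots,x_n}\ \bigotimes_i\Sigma^\infty\Map\big(W_i,\map_C(x_i,x_{i+1})\big).
\]
Every spectrum $U$ is naturally the colimit of the spectra $\Sigma^{-m}\Sigma^\infty\Map(S^{-m},U)$. So there is an equivalence of $B$-modules
\[
 \THH_n\simeq\colim_m\Sigma^{-m(n+1)}\,\bar h(S^{-m},\dots,S^{-m}).
\]
By lemma \ref{lem:multilinear} it follows that
\[
 \map(\THH_n,V\ot\scal)^Z\simeq\lim_m\Sigma^{m(n+1)}G(S^{-m},\dots,S^{-m})\simeq G(\IS,\dots,\IS)\simeq\map(B,V\ot\scal)^Z,
\]
and this composite is restriction along $B\to\THH_n$. After totalising over $n$, we see that $B\to\THH$ satisfies the hypothesis of proposition \ref{prop:extend}. Hence the restriction map
\[
 \Map_{\CAlg(\mathscr F)}(\THH,\scal)\to\G(\T)
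\]
has contractible fibre over $\G(Z)$. Moreover $\G(Z)$ is contractible, as $\IS[Z]\simeq\IS$ is the terminal coalgebra.

It remains to see that the restriction map lands in $\G(Z)$. By lemma \ref{lem:G}(1), a point of its image acts on homotopy categories as $f\mapsto\Tr(f^{k_1})\cdots\Tr(f^{k_r})$ for some $k_1,\dots,k_r\ge0$. For integers $a,b\ge1$, the endomorphism $b\cdot\id$ of $\IS^{\oplus a}$ has class $ab$ in $\pi_0\THH(\Sp^\omega)=\IZ$. Any ring map $\THH(\Sp^\omega)\to\IS$ is the identity on $\pi_0$, so
\[
 a^r\,b^{k_1+\dots+k_r}=ab\qquad\text{for all }a,b\ge1.
\]
This forces $r=1$ and $k_1=1$, which proves the first claim. The second follows because the homotopy fixed points of a contractible space are contractible.
\end{proof}

\end{document}
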